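\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autf}{Autf}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\Z}{{\mathbb Z}}
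\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Connected components in arbitrary extensions]{On model-theoretic connected components in arbitrary group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the components $\tG^{00}$ and $\tG^{000}$ of a definable extension $\tG$ of a group $G$ are different. Gismatullin and Krupi\'nski gave a sufficient condition for extensions with abelian kernel whose 2-cocycle has finite image. We give a necessary and sufficient condition with neither restriction. Unless the difference is inherited from the kernel or from $G$, it occurs exactly when a canonical central extension of $G^{00}$ by a compact group fails to split in a bounded sense.

For 2-cocycles with finite image, the condition becomes the non-vanishing of a class in the real bounded cohomology of the original, unsaturated group. In general, real coefficients do not suffice. We decide the question for all perfect central extensions of $\SL_n(k)$, where $k$ is an infinite field and $n\geq 3$, and find among them examples with different components and kernel of prime exponent.
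\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group definable over a small set $B$ in a monster model $\C$. We are concerned with two normal subgroups of $G$:
\begin{itemize}
\item $G^{00}$, the least bounded index subgroup which is type-definable over $B$,
\item $G^{000}$, the least bounded index subgroup which is invariant over $B$.
\end{itemize}
The quotient $G/G^{00}$ is a compact group in the logic topology. The inclusion $G^{000}\leq G^{00}$ is the group version of the relation between Lascar and Kim-Pillay strong types. Conversano and Pillay \cite{CP} showed that it is strict for a saturated version of the universal cover of $\SL_2(\R)$. This group is a central extension, and Gismatullin and Krupi\'nski raised the following problem \cite[Question 1.1]{GK}.

\begin{question}\label{q:main}
Which definable extensions $\tG$ of a group $G$ by an abelian group $A$ have $\tG^{000}\ne\tG^{00}$?
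\end{question}

Their main theorem \cite[Theorem 2.2]{GK} treats extensions given by a definable 2-cocycle $h$ with finite image contained in $\dcl(B)$. Let $A_0$ be the group generated by this image, and let $A_1\leq A$ be $G$-invariant, $B$-type-definable and of bounded index. The theorem gives $\tG^{000}\neq\tG^{00}$ provided that:
\begin{enumerate}
\item[(i)] no $B$-invariant function splits the 2-cocycle $G^{00}\times G^{00}\to A_0/(A_0\cap A_1)$ induced by $h$,
\item[(ii)] $A_0/(A_0\cap A_1)$ is torsion free.
\end{enumerate}
Krupi\'nski and Rzepecki \cite{KR} proved Conjectures 2.10 and 2.11 of \cite{GK}. It follows that (i) is necessary when $G^{000}=G^{00}$ and $A_1\subseteq\tG^{000}$. Their Theorem 5.2 allows $h$ to have infinite image. When $G^{000}=G^{00}$, it reduces Question \ref{q:main} to the type-definability of $\tG^{000}\cap A$, but it does not express this in terms of $h$.

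In Section \ref{sec:main}, we answer Question \ref{q:main} for all definable 2-cocycles. There is a canonical compact quotient $K$ of $A$ such that the following holds (Corollary \ref{cor:abelian}).
\begin{quote}
$\tG^{000}\ne\tG^{00}$ if and only if $G^{000}\neq G^{00}$, or the induced 2-cocycle $G^{00}\times G^{00}\to K$ is cohomologous, via a Lascar-invariant function, to an essential one.
\end{quote}
Being essential is a purely algebraic property of a 2-cocycle. It says that no bounded function splits it modulo a bounded subgroup, where boundedness refers to the word length defined by the values of the 2-cocycle. The main theorem (Theorem \ref{thm:main}) also covers non-abelian kernels and extensions without a definable section.

In Section \ref{sec:finite}, we take up the suggestion made in \cite{GK} to relate connected components to bounded cohomology. When $h$ has finite image, we replace (i), (ii) and the choice of $A_1$ by one classical condition, which can be checked in any model: the non-vanishing of a real bounded cohomology class (Theorem \ref{thm:finite}). The result is again an equivalence, and again the kernel is arbitrary. Its sufficiency part is close in spirit to the fact, due to Hrushovski \cite[Section 5]{Hr} and Machado \cite{Ma}, that non-trivial quasimorphisms yield approximate subgroups without locally compact models.

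Section \ref{sec:examples} contains applications to groups acting on the circle and to central extensions of $\SL_n(k)$ for $n\geq 3$. The latter lie outside the method of \cite{GK}, as is noted there. The examples also show that the general criterion cannot be simplified in either of two natural ways: real coefficients are not enough, and it is not enough to test the given 2-cocycle.

We now fix conventions and list the facts we use. All components are computed over $B$. They do not change when $B$ is replaced by $\acl(B)$, because an $\acl(B)$-invariant subgroup has boundedly many conjugates over $B$. A $B$-definable epimorphism maps each component onto the corresponding one. Definable sets are identified with their realizations in $\C$, and $X(M)$ is the set of points of $X$ in a model $M$. Sections and 2-cocycles are normalized. For a function $f$ from a group to an abelian group we put $\delta f(g,g')=f(g)+f(g')-f(gg')$.

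By $\autf$ we denote the group generated by all $\aut(\C/M)$, where $M\supseteq B$ is a small model. It fixes every coset of a $B$-invariant subgroup of bounded index. A set is \emph{Lascar-invariant} if $\autf$ preserves it, and a function is Lascar-invariant if its graph is. When $B$ is a model, this is just invariance over $B$. Recall that every $B$-indiscernible sequence is indiscernible over some model containing $B$.

\begin{fact}[{\cite[Lemmas 2.2 and 3.3]{Gi}}]\label{fact:P}
Let $P(G)$ be the set of all $a_0^{-1}a_1$, where $(a_i)_{i<\omega}$ is a $B$-indiscernible sequence in $G$. Then $P(G)$ is $B$-type-definable and symmetric, contains $e$, and generates $G^{000}$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{New}}]\label{fact:newelski}
If a type-definable group is generated by a symmetric type-definable set $X\ni e$, then it equals $X^n$ for some $n$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.3]{KP}, \cite[Fact 2.2]{KR2}}]\label{fact:amenable}
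If $G$ is definably amenable, for example solvable, then $G^{000}=G^{00}$.
\end{fact}

\begin{fact}[\cite{Neu}]\label{fact:neumann}
No group is a union of finitely many cosets of subgroups of infinite index.
\end{fact}

\section{Connected components and arbitrary 2-cocycles}\label{sec:main}

We first reduce an arbitrary definable extension to a central extension with compact kernel. Then we define essential 2-cocycles and prove the main theorem. At the end, we specialize it to abelian kernels and compare it with \cite[Theorem 2.2]{GK}.

We work in the following two situations.
\begin{itemize}
\item[(I)] $1\to N\to\tG\xrightarrow{\pi}G\to 1$ is an exact sequence of $B$-definable groups and maps. By $N_1$ we denote the least $B$-type-definable, bounded index subgroup of $N$ which is normal in $\tG$, and by $K$ the compact group $N/N_1$.
\item[(II)] We are in Situation (I), and in addition $N^{00}\subseteq\tG^{000}$ and $G^{000}=G^{00}$.
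\end{itemize}
Both additional conditions follow from $\tG^{000}=\tG^{00}$, so nothing is lost by passing to Situation (II). Since $N^{000}\subseteq\tG^{000}$, the first one holds whenever $N^{000}=N^{00}$. By Fact \ref{fact:amenable}, it holds for every abelian kernel.

The group $N^{00}$ need not be normal in $\tG$, and the normal closure of a type-definable subgroup has no obvious reason to be type-definable. The next lemma removes this difficulty. Representations with finite orbit play a similar role in Bekka's description of Bohr compactifications of semidirect products \cite{Be}. For related results on rings, see \cite{KR2}.

\begin{lemma}\label{lem:kernel}
In Situation (I), there is $x\in\tG$ such that $N_1=N^{00}\cdot xN^{00}x^{-1}$. In particular, if $N^{00}\subseteq\tG^{000}$, then $N_1\subseteq\tG^{000}$.
\end{lemma}

\begin{proof}
Put $H=N^{00}$. Let $U$ be the set of characters of continuous irreducible representations of $N/H$, regarded as functions on $N$. This set is small. The group $\tG$ acts on functions on $N$ by $(x\chi)(n)=\chi(x^{-1}nx)$, and $xU$ is the set of irreducible characters of $N/xHx^{-1}$. Let $U_0$ consist of the members of $U$ with finite orbit.

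For $\chi,\chi'\in U$, both $x\chi$ and $\chi'$ are irreducible characters of the compact group $N/(H\cap xHx^{-1})$. If they are distinct, their $L^2$-distance is $\sqrt2$. Hence
\[x\chi\neq\chi'\iff(\exists n\in N)\ |\chi(x^{-1}nx)-\chi'(n)|\geq 1,\]
which is a type-definable condition on $x$. If $\chi\notin U_0$, the set where this condition fails is empty or is a coset of a subgroup of infinite index. By Fact \ref{fact:neumann} and saturation, there is $x$ with $x\chi\ne\chi'$ for all $\chi\in U\setminus U_0$ and $\chi'\in U$. For this $x$ we have $U\cap xU\subseteq U_0$.

The group $H'=H\cdot xHx^{-1}$ is type-definable and normal in $N$. Every irreducible character of $N/H'$ lies in $U\cap xU$, hence in $U_0$. Let $L$ be the intersection of the kernels of the representations with characters $y\chi$, where $y\in\tG$ and $\chi\in U_0$. By the Peter-Weyl theorem, $L\subseteq H'$. The intersection defining $L$ is small, so $L$ is type-definable and of bounded index in $N$. It is also $B$-invariant and normal in $\tG$. Thus $N_1\subseteq L\subseteq H'$. The inclusion $H'\subseteq N_1$ is clear.
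\end{proof}

In Situation (I), write $\bar x$ for the image of $x\in\tG$ in $\tG/N_1$, and keep the letter $\pi$ for the projection $\tG/N_1\to G$. The kernel of the conjugation action of $\tG$ on $K$ is $\{x:(\forall n\in N)\ [x,n]\in N_1\}$. It is $B$-type-definable, and it has bounded index because $K$ is small. So it contains $\tG^{00}$. Put
\[E=\{\bar x:\pi(x)\in G^{00}\text{ and $\bar x$ centralizes $K$}\},\]
and let $Z$ be the center of $K$. We obtain a $B$-invariant central extension
\[1\longrightarrow Z\longrightarrow E\xrightarrow{\ \pi\ }G^{00}\longrightarrow 1\]
in which $Z$ is compact and $E$ contains the image of $\tG^{00}$. The group $\autf$ acts on $E$ and fixes $K$ pointwise.

Let $P\subseteq E$ be the image of $P(\tG)$. Then $\langle P\rangle$ is the image of $\tG^{000}$. We put
\[D=\langle P\rangle\cap K\leq Z.\]
Each set $P^n\cap Z$ is compact, being the image of the type-definable set $P(\tG)^n\cap N$.

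\begin{remark}\label{rem:orbit}
Consider Situation (I). Let $\Sigma\leq\autf$ have finite index, and let $p\in P$. Then there is $y\in P$ such that $p$, $y$ and $py$ lie in one $\Sigma$-orbit. Consequently, a homomorphism on $\langle P\rangle$ which is constant on $\Sigma$-orbits is trivial.
\end{remark}

\begin{proof}
Write $p=\bar a_0^{-1}\bar a_1$, where $(a_t)_{t\in\R}$ is indiscernible over a model $M\supseteq B$, and put $y=\bar a_1^{-1}\bar a_2$. If $r$ is the index of $\Sigma$, then $\tau^{r!}\in\Sigma$ for all $\tau\in\autf$. Every increasing bijection of the index set $\R$ is induced by an element of $\aut(\C/M)$. The maps $t\mapsto t+1$ and $t\mapsto 2t$ are $r!$-th powers of such bijections, so they are induced by elements of $\Sigma$. These elements send $p$ to $y$ and to $py$, respectively.
\end{proof}

For extensions given by a definable 2-cocycle with values in an abelian group, the next proposition can also be deduced from Lemma \ref{lem:kernel} and \cite[Theorem 5.2]{KR}. Compare \cite[Propositions 2.14 and 2.15]{GK}.

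\begin{proposition}\label{prop:quotient}
In Situation (II), $(\tG^{00}\cap N)/N_1$ is the closure $\cl(D)$ of $D$, and
\[\tG^{00}/\tG^{000}\cong\cl(D)/D.\]
In particular, this quotient is abelian, even if $N$ is not.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel}, $D=(\tG^{000}\cap N)/N_1$. Let $L\leq N$ be the preimage of $\cl(D)$. It is $B$-type-definable, and it is contained in $\tG^{00}$ because $(\tG^{00}\cap N)/N_1$ is closed. By Fact \ref{fact:newelski}, $G^{00}=\pi[P(\tG)]^n$ for some $n$. So every element of $\tG^{000}$ differs from an element of $P(\tG)^n$ by an element of $\tG^{000}\cap N\subseteq L$. Therefore the group $L\tG^{000}$ equals $L\cdot P(\tG)^n$. It is thus $B$-type-definable, and it must be $\tG^{00}$. Both assertions follow.
\end{proof}

In particular, $\tG^{00}=\tG$ holds in Situation (II) exactly when $G^{00}=G$ and $D$ is dense in $K$. This characterizes the conclusion of the second part of \cite[Theorem 2.2]{GK}.

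\begin{definition}
Let $H$ be a group acting trivially on an abelian group $Z$, and let $c\colon H\times H\to Z$ be a 2-cocycle. A subset of $Z$ is \emph{$c$-bounded} if, for some $n$, each of its elements is a sum of at most $n$ elements of $\pm\im(c)$. We call $c$ \emph{inessential} if there is a function $f\colon H\to Z$ with $c$-bounded image such that all values of $c-\delta f$ lie in one $c$-bounded subgroup of $Z$. Otherwise $c$ is \emph{essential}.
\end{definition}

A \emph{supplement} of a central subgroup $Z$ of a group $E$ is a subgroup $S$ with $SZ=E$. Every supplement is normal. We stress that no definability or invariance is required of $f$ or of $S$.

\begin{lemma}\label{lem:supplement}
Let $E$ be a central extension of a group $H$ by $Z$. Let $t\colon H\to E$ be a section with 2-cocycle $c(g,g')=t(g)t(g')t(gg')^{-1}$, and put $X=t[H]\cup t[H]^{-1}$. Then $c$ is inessential if and only if some power of $X$ contains a supplement of $Z$.
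\end{lemma}

\begin{proof}
We have $\im(c)\subseteq X^3$, $t(g)t(g')=c(g,g')t(gg')$ and $t(g)^{-1}=c(g^{-1},g)^{-1}t(g^{-1})$. Hence a subset of $E$ is contained in a power of $X$ if and only if it is contained in $Z_0t[H]$ for some $c$-bounded set $Z_0$. For any function $f\colon H\to Z$, the map $t'(g)=f(g)^{-1}t(g)$ satisfies
\[t'(g)t'(g')t'(gg')^{-1}=(c-\delta f)(g,g').\]
If $f$ and a subgroup $L$ witness that $c$ is inessential, then $Lt'[H]$ is the desired supplement. Conversely, let $S$ be a supplement contained in a power of $X$, and choose $f$ so that $t'[H]\subseteq S$. Then $\im(f)$ and $S\cap Z$ are $c$-bounded, and $c-\delta f$ takes values in $S\cap Z$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Consider Situation (I). If $N^{00}\not\subseteq\tG^{000}$ or $G^{000}\neq G^{00}$, then $\tG^{000}\ne\tG^{00}$. Otherwise the following are equivalent:
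\begin{enumerate}
\item[(a)] $\tG^{000}\neq\tG^{00}$,
\item[(b)] $D$ is not closed in $Z$,
\item[(c)] no power of $P$ contains a supplement of $Z$ in $E$,
\item[(d)] there is a symmetric Lascar-invariant set $X\subseteq E$ with $XZ=E$, no power of which contains a supplement of $Z$.
\end{enumerate}
If $\tG\to G$ has a $B$-definable section, they are also equivalent to:
\begin{enumerate}
\item[(e)] some Lascar-invariant section $G^{00}\to E$ has an essential 2-cocycle.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion was noted above, so assume that we are in Situation (II). Proposition \ref{prop:quotient} gives (a)$\Leftrightarrow$(b). Using Fact \ref{fact:newelski}, fix $n$ with $\pi[P^n]=G^{00}$.

(b)$\Rightarrow$(c). Suppose that $S\subseteq P^m$ is a supplement. We show that $D$ is compact. Put $Q=P^{2m}\cap Z$, a compact symmetric subset of $D$. For $\sigma\in\autf$, the group $\sigma S$ is also a supplement contained in $P^m$. So
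\[Z_\sigma=\cl\big((S\cdot\sigma S)\cap Z\big)\]
is a compact subgroup of $Z$ contained in $Q$.

\begin{claim}
Let $\chi$ be a continuous character of $Z$ which is non-trivial on $D$. Then the set of $\sigma\in\autf$ such that $\chi$ is trivial on $Z_\sigma$ is empty or is contained in a subgroup of infinite index.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that this set is non-empty. Then $\chi$ is trivial on $S\cap Z$, so it has a unique extension to a homomorphism $\chi'$ from $E$ to the circle which is trivial on $S$. Let $\Sigma=\{\sigma\in\autf:\chi'\circ\sigma=\chi'\}$. As $\chi'$ is non-trivial on $\langle P\rangle$, Remark \ref{rem:orbit} shows that $\Sigma$ has infinite index.

Suppose that $\chi$ is trivial on $Z_\sigma$. Any $w\in\sigma S$ can be written as $vz$ with $v\in S$ and $z\in Z$. Then $z=v^{-1}w\in Z_\sigma$, so $\chi'(w)=1$. Thus $\chi'\circ\sigma$ is trivial on $S$. It also extends $\chi$, since $\sigma$ fixes $Z$ pointwise. By uniqueness, $\sigma\in\Sigma$.
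\end{proof}

Let $F$ be a finite set of continuous characters of $Z$, each non-trivial on $D$. By the claim and Fact \ref{fact:neumann}, there is $\sigma$ such that no member of $F$ is trivial on $Z_\sigma$. The Haar measure $\mu_F$ of this $Z_\sigma$ is a Radon probability measure on $Q$, and $\int\chi\,d\mu_F=0$ for $\chi\in F$. Let $\mu$ be a weak$^*$ cluster point of the net $(\mu_F)$. It is a probability measure on $Q$, and $\int\chi\,d\mu=0$ for every $\chi$ which is non-trivial on $D$.

It follows that for $d\in D$ the measure $\mu$ and its translate by $d$ have the same Fourier transform on $Z$. Hence they are equal, and $dQ\cap Q\neq\emptyset$. We get $D\subseteq Q^2\subseteq D$, so $D$ is compact.

(c)$\Rightarrow$(d). Take $X=P^n$.

(d)$\Rightarrow$(a). We first check that $P\subseteq X^2$. Let $p\in P$. By Remark \ref{rem:orbit}, there are $y\in P$ and $\sigma\in\autf$ with $\sigma(y)=py$. Write $y=zx$ with $z\in Z$ and $x\in X$. Since $z$ is central and fixed by $\sigma$,
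\[p=\sigma(y)y^{-1}=\sigma(x)x^{-1}\in X^2.\]
Now suppose that $\tG^{000}=\tG^{00}$. By Fact \ref{fact:newelski}, $\langle P\rangle=P^m$ for some $m$. Then $\langle P\rangle$ is a supplement contained in $X^{2m}$, which contradicts (d).

(c)$\Rightarrow$(e). Let $s\colon G\to\tG$ be a $B$-definable section. For $g\in G^{00}$, the set $\{u\in K:u\bar s(g)\in P^n\}$ is non-empty, and it depends only on the $\autf$-orbit of $g$. Choose an element $u(g)$ of it, with $u$ constant on orbits and $u(e)=e$. Then $t(g)=u(g)\bar s(g)$ is a Lascar-invariant section with values in $P^n$. By (c) and Lemma \ref{lem:supplement}, its 2-cocycle is essential.

(e)$\Rightarrow$(d) follows from Lemma \ref{lem:supplement}.
\end{proof}

For abelian kernels we obtain the answer to Question \ref{q:main}.

\begin{corollary}\label{cor:abelian}
Let $\tG$ be the extension of $G$ by an abelian group $A$ given by any $B$-definable action and any $B$-definable 2-cocycle $h$. Then $G^{00}$ acts trivially on $K=A/N_1$. Let $\bar h\colon G^{00}\times G^{00}\to K$ be the induced 2-cocycle. Then $\tG^{000}\neq\tG^{00}$ if and only if one of the following holds:
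\begin{enumerate}
\item $G^{000}\neq G^{00}$,
\item $\bar h+\delta f$ is essential for some Lascar-invariant $f\colon G^{00}\to K$ with $f(e)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact \ref{fact:amenable}, $A^{00}\subseteq\tG^{000}$. Here $Z=K$, so $E$ is the whole preimage of $G^{00}$ in $\tG/N_1$. Its sections are the maps $g\mapsto(f(g),g)$, and their 2-cocycles are the maps $\bar h+\delta f$. Apply Theorem \ref{thm:main}.
\end{proof}

Conditions (i) and (ii) from the introduction are a special case of (2) with $f=0$. Indeed, suppose that $h$ has finite image, so that $\bar h$-bounded sets are finite, and that $\bar h$ is inessential. We have $N_1\subseteq A_1$, and by (ii) finite subgroups have trivial image in $A_0/(A_0\cap A_1)$. So the 2-cocycle in (i) is split by a function with finite image. Two such functions differ by a homomorphism with finite image, which is zero by (ii). The splitting function is therefore unique, hence $B$-invariant, and (i) fails.

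\section{Real coefficients and 2-cocycles with finite image}\label{sec:finite}

In this section, we move the criterion from the component $G^{00}$ of the monster model to the group of points in an arbitrary model. We first give a sufficient condition, which does not need finite image. Then we show that it is necessary when the image is finite.

Recall that $H^2_b(\Gamma;\R)$ is the space of bounded 2-cocycles $\Gamma\times\Gamma\to\R$ modulo those of the form $\delta f$ with $f$ bounded (see \cite{Fr}). A real function on a $B$-definable set is \emph{$B$-continuous} if it is induced by a continuous function on the space of types over $B$. Such functions are bounded. Fix any model $M\supseteq B$.

\begin{lemma}\label{lem:real}
For a $B$-continuous 2-cocycle $c\colon G\times G\to\R$, the following are equivalent:
\begin{enumerate}
\item the class of $c$ in $H^2_b(G(M);\R)$ is zero,
\item $c=\delta\beta$ for a $B$-continuous $\beta\colon G\to\R$,
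\item $c=\delta f$ on $G^{00}\times G^{00}$ for a bounded $f\colon G^{00}\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard homogenization and averaging arguments. Put
\[\beta(g)=\sum_{j\geq 0}2^{-j-1}c\big(g^{2^j},g^{2^j}\big),\qquad c'=c-\delta\beta.\]
Both functions are $B$-continuous. If $c=\delta f$ on some subgroup with $f$ bounded, then the series telescopes and $f=\beta$ on that subgroup. So (1), (2) and (3) say that $c'$ vanishes on pairs from $G(M)$, from $G$ and from $G^{00}$, respectively. Types realized in $M$ are dense, which gives (1)$\Leftrightarrow$(2). Clearly (2) implies (3).

Assume (3). Let $G_c$ be the central extension of $G$ by $\R$ defined by $c$, and put $\varphi(r,g)=r+\beta(g)$. For $\gamma,\gamma'\in G_c$ lying over $g,g'$ we have
\begin{equation}\label{eq:defect}
\varphi(\gamma\gamma')-\varphi(\gamma)-\varphi(\gamma')=c'(g,g').
\end{equation}
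So $\varphi$ is a quasimorphism. Since $c'(g,g)=0$, we have $\varphi(\gamma^2)=2\varphi(\gamma)$, and $\varphi$ equals its homogenization. Thus $\varphi(\gamma^n)=n\varphi(\gamma)$, and $\varphi$ is invariant under conjugation.

By (3), $\varphi$ is a homomorphism on $\R\times G^{00}$. The kernel $T$ of this homomorphism is normal in $G_c$ and projects onto $G^{00}$. For $\gamma\in G_c$ and $\tau\in T$ we have $(\gamma\tau)^n\in\gamma^nT$, so $n|\varphi(\gamma\tau)-\varphi(\gamma)|\leq\sup|c'|$ for all $n\geq 1$. Hence $\varphi$ factors through $G_c/T$. By \eqref{eq:defect}, $c'$ is induced by a 2-cocycle on $G/G^{00}$. This 2-cocycle is continuous in the logic topology, because $c'$ is $B$-continuous.

Put $b(g)=\int c'(g,y)\,dy$, where we integrate over $G/G^{00}$ with respect to the Haar measure. Integrating the identity
\[c'(g,g')+c'(gg',y)=c'(g,g'y)+c'(g',y)\]
gives $c'=\delta b$. So $c=\delta(\beta+b)$ with $\beta+b$ bounded, and (1) holds.
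\end{proof}

We need one more situation. It includes every central extension with a definable section.
\begin{itemize}
\item[(III)] We are in Situation (I), $G_1\leq G$ is a $B$-definable subgroup of finite index, and $s\colon G_1\to\tG$ is a $B$-definable section such that all values of
\[c(g,g')=\bar s(g)\bar s(g')\bar s(gg')^{-1}\in K\]
commute with $\bar s[G_1]$. By $\Lambda$ we denote the group generated by $\im(c)$.
\end{itemize}
Here $G_1^{00}=G^{00}$. The group $E_1=\Lambda\bar s[G_1]$ is a central extension of $G_1$ by $\Lambda$, and we write $\Lambda$ additively. The preimage of $E_1$ in $\tG$ is $B$-invariant and of bounded index. Therefore $P\subseteq E_1$ and $D\leq\Lambda$.

\begin{proposition}\label{prop:real}
Consider Situation (III). Let $\lambda\colon\Lambda\to\R$ be a homomorphism such that $\lambda\circ c$ is $B$-continuous, and let $[\lambda\circ c]$ be its class in $H^2_b(G_1(M);\R)$.
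\begin{enumerate}
\item If $G^{000}=G^{00}$, then $\lambda$ vanishes on $D$ if and only if $[\lambda\circ c]=0$.
\item If $[\lambda\circ c]\neq 0$, then $\tG^{000}\ne\tG^{00}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each $\gamma\in E_1$ as $a(\gamma)\bar s(\pi\gamma)$ with $a(\gamma)\in\Lambda$. The function $a$ is constant on $\autf$-orbits, and
\begin{equation}\label{eq:a}
a(\gamma\gamma')=a(\gamma)+a(\gamma')+c(\pi\gamma,\pi\gamma').
\end{equation}
For $p$ and $y$ as in Remark \ref{rem:orbit}, this gives $a(p)=-c(\pi p,\pi y)$. So $\lambda\circ a$ is bounded on $P$, and by \eqref{eq:a} it is bounded on each $P^n$.

(1) Suppose that $\lambda$ vanishes on $D$. Then the formula $f(\pi\gamma)=-\lambda(a(\gamma))$, for $\gamma\in\langle P\rangle$, defines a function $f\colon G^{00}\to\R$. By \eqref{eq:a}, $\delta f=\lambda\circ c$ on $G^{00}\times G^{00}$. By Fact \ref{fact:newelski}, $G^{00}=\pi[P^n]$ for some $n$, so $f$ is bounded. Lemma \ref{lem:real}, applied to $G_1$, gives $[\lambda\circ c]=0$.

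Conversely, suppose that $[\lambda\circ c]=0$. By Lemma \ref{lem:real}, $\lambda\circ c=\delta\beta$ with $\beta$ being $B$-continuous. The map $\gamma\mapsto\lambda(a(\gamma))+\beta(\pi\gamma)$ is then a homomorphism $E_1\to\R$ which extends $\lambda$ and is constant on $\autf$-orbits. By Remark \ref{rem:orbit}, it vanishes on $D$.

(2) Suppose that $\tG^{000}=\tG^{00}$. Then $G^{000}=G^{00}$, and $D\subseteq P^n$ for some $n$ by Fact \ref{fact:newelski}. So $\lambda[D]$ is a bounded subgroup of $\R$, that is, zero. By (1), $[\lambda\circ c]=0$.
\end{proof}

Every extension with a 2-cocycle of finite image can be brought to Situation (III). The argument is a definable version of the reduction of quasihomomorphisms to central ones by Fujiwara and Kapovich \cite{FK}. The requirement below that the image lies in $\dcl(B)$ is harmless, as we may replace $B$ by $\acl(B)$.

\begin{lemma}\label{lem:central}
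Consider Situation (I). Let $s_0\colon G\to\tG$ be a $B$-definable section such that $h(g,g')=s_0(g)s_0(g')s_0(gg')^{-1}$ has finite image contained in $\dcl(B)$. Then there are $G_1$ and $s$ as in Situation (III) for which $c$ has finite image.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq\dcl(B)$ be the group generated by $\im(h)$. Associativity gives
\[s_0(g)h(g',g'')s_0(g)^{-1}=h(g,g')h(gg',g'')h(g,g'g'')^{-1}.\]
So conjugation by $s_0(g)$ induces an endomorphism $\alpha_g$ of $\Delta$. There are only finitely many possibilities for $\alpha_g$, and each occurs for a $B$-definable set of $g$. Since $\alpha_g\alpha_{g'}$ and $\alpha_{gg'}$ differ by an inner automorphism, each $\alpha_g$ is an automorphism, and we get a homomorphism $G\to\Out(\Delta)$. Its kernel $G_1$ is $B$-definable and of finite index.

For $g\in G_1$ choose $d_g\in\Delta$ inducing $\alpha_g$, so that $d_g$ depends only on $\alpha_g$ and $d_e=e$. The section $s(g)=d_g^{-1}s_0(g)$ is $B$-definable, and its values centralize $\Delta$. Its 2-cocycle is $d_g^{-1}\alpha_g(d_{g'}^{-1})h(g,g')d_{gg'}$, which takes finitely many values, all in $\Delta$.
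\end{proof}

When $N$ is abelian, $G_1$ is just the pointwise stabilizer of $\im(h)$, and $c$ is the restriction of $h$ to $G_1\times G_1$, taken modulo $N_1$.

\begin{theorem}\label{thm:finite}
Under the assumptions of Lemma \ref{lem:central}, take $G_1$, $c$ and $\Lambda$ provided by it, and put
\[V=\{[\lambda\circ c]:\lambda\in\Hom(\Lambda,\R)\}\leq H^2_b(G_1(M);\R).\]
Then
\[\tG^{000}\neq\tG^{00}\iff N^{00}\not\subseteq\tG^{000}\ \text{ or }\ G^{000}\neq G^{00}\ \text{ or }\ V\neq 0.\]
The first alternative never occurs for abelian $N$. If neither of the first two occurs, then $\tG^{00}/\tG^{000}\cong\cl(D)/D$, where $D$ is a finitely generated abelian group of rank $\dim V$.
\end{theorem}

\begin{proof}
We may assume that we are in Situation (II). Each $\lambda\circ c$ takes finitely many values, each on a $B$-definable set, so it is $B$-continuous. By Proposition \ref{prop:real}(1), the kernel of the map $\Hom(\Lambda,\R)\to V$ is the annihilator of $D$. The group $\Lambda$ is finitely generated, hence so is $D$, and the rank of $D$ is $\dim V$. A countable subgroup of a compact group is closed only if it is finite. So $D$ is closed if and only if $V=0$, and Proposition \ref{prop:quotient} finishes the proof.
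\end{proof}

Taking $h$ trivial, we see that if the two components coincide in $N$ and in $G$, then they coincide in every $B$-definable semidirect product $N\rtimes G$.

For central extensions by $\Z^n$, the condition $V\ne 0$ does not depend on the first order structure at all. From now on, when we start from objects definable in a structure $M$, a star denotes their interpretations in $\C\succ M$.

\begin{corollary}\label{cor:Zn}
Let $\widetilde\Gamma$ be the central extension of a group $\Gamma$ by $\Z^n$ given by a 2-cocycle $h$ with finite image. Let $r$ be the dimension of the subspace of $H^2_b(\Gamma;\R)$ spanned by the classes of the coordinates of $h$. Let $M$ be any structure in which $\Gamma$, $\Z^n$ and $h$ are $B$-definable, and put $G=\Gamma^*$, $N=(\Z^n)^*$ and $\tG=\widetilde\Gamma^*$. Then $\tG^{000}\neq\tG^{00}$ if and only if $G^{000}\neq G^{00}$ or $r>0$.

If moreover $G^{000}=G^{00}$ and $N^{00}=\bigcap_{m\geq 1}mN$, then $\tG^{00}/\tG^{000}\cong(\widehat\Z/\Z)^r$.
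\end{corollary}

\begin{proof}
We may assume that $B=\acl(B)$. Since $N_1\subseteq\bigcap_m mN$, the group $\Z^n$ embeds in $K$, so $\Lambda$ is a subgroup of $\Z^n$. Every homomorphism $\Lambda\to\R$ extends to $\Z^n$. Hence $\dim V=r$, and Theorem \ref{thm:finite} applies. In the last part, $K=\widehat\Z^n$ and $D$ is a subgroup of $\Z^n$ of rank $r$, so $\cl(D)/D\cong(\widehat\Z/\Z)^r$.
\end{proof}

\section{Examples}\label{sec:examples}

The first subsection applies the criterion for finite image. The second one deals with extensions to which no such criterion applies. The third one explains the role of the function $f$ in Corollary \ref{cor:abelian}.

\subsection{Applications of Corollary \ref{cor:Zn}: groups acting on the circle}

Let $\Gamma$ act on $\R/\Z$ by orientation-preserving homeomorphisms. For $g\in\Gamma$, let $\tilde g$ be the lift of its action to $\R$ with $\tilde g(0)\in[0,1)$. The \emph{Euler cocycle} $h$ is given by $h(g,g')=1$ if $\widetilde{gg'}(0)<\tilde g(0)$, and $h(g,g')=0$ otherwise. Its class in $H^2_b(\Gamma;\R)$ is zero if and only if $\Gamma$ preserves a Borel probability measure on the circle (see \cite[Chapter 10]{Fr}). So Corollary \ref{cor:Zn} yields the following.

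\begin{example}
Let $\widetilde\Gamma$ be the central extension of $\Gamma$ by $\Z$ given by the Euler cocycle. Take any structure in which $\Gamma$, $\Z$ and $h$ are $B$-definable, and put $G=\Gamma^*$ and $\tG=\widetilde\Gamma^*$. Then $\tG^{000}=\tG^{00}$ if and only if $G^{000}=G^{00}$ and $\Gamma$ preserves a probability measure on the circle.
\end{example}

For instance, $\SL_2(\Z)$ preserves no probability measure on the circle of rays in $\R^2$, and its Euler cocycle is definable in $((\Z,+,1),(\Z,+,\cdot))$. So the two components of its preimage in the universal cover of $\SL_2(\R)$ differ already in this structure. In \cite[Section 4.2]{GK}, this was obtained after adding to the structure a function which splits the 2-cocycle on the commutator subgroup.

\subsection{Applications of Theorem \ref{thm:main}: central extensions of special linear groups}

Let $k$ be an infinite field and $n\geq 3$. A \emph{Steinberg symbol} is a bimultiplicative map from $k^\times\times k^\times$ to an abelian group which vanishes on all pairs $(a,1-a)$. The group $\St_n(k)$ is given by generators $x_{ij}(a)$, where $i\neq j$ and $a\in k$, and the Steinberg relations. For $a,b\in k^\times$ put
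\[w_{ij}(a)=x_{ij}(a)x_{ji}(-a^{-1})x_{ij}(a),\qquad h_{ij}(a)=w_{ij}(a)w_{ij}(-1),\]
and $\{a,b\}=[h_{12}(a),h_{13}(b)]$. The elements $h_{ij}(a)$ lie over diagonal matrices.

\begin{fact}[{\cite[Sections 6 and 7]{St}, \cite{Mat}}]\label{fact:steinberg}
The group $\St_n(k)$ is perfect, and it is the universal central extension of $\SL_n(k)$. The kernel $K_2(k)$ of this extension is generated by the elements $\{a,b\}$, and $(a,b)\mapsto\{a,b\}$ is the universal Steinberg symbol.
\end{fact}

Thus the perfect central extensions of $\SL_n(k)$ correspond to the quotients $A$ of $K_2(k)$. We keep the notation $\{a,b\}$ for the images in $A$, and call these elements and their images in further quotients \emph{symbols}.

\begin{proposition}\label{prop:SLn}
Let $\widetilde\Gamma$ be a perfect central extension of $\SL_n(k)$ with kernel $A$. Let $M$ be any structure in which the field $k$, the group $\widetilde\Gamma$, its projection to $\SL_n(k)$ and the maps $x_{ij}\colon k\to\widetilde\Gamma$ are definable. Put $B=M$ and $\tG=\widetilde\Gamma^*$. Then $\tG^{00}=\tG$, and the following are equivalent:
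\begin{enumerate}
\item $\tG^{000}=\tG^{00}$,
\item there is $m$ such that, for every definable subgroup $A'\leq A$ of finite index, each element of $A/A'$ is a sum of at most $m$ symbols.
\end{enumerate}
\end{proposition}

\begin{proof}
Proper normal subgroups of $G=\SL_n(k^*)$ are finite, so $G^{000}=G$ and we are in Situation (II). We compute $D$ by the commutator argument of \cite{CP}. The Steinberg relations and the formula for $\{a,b\}$ remain true in $\C$. So the subgroup $Y\leq\tG$ generated by all $x_{ij}(a)$, $a\in k^*$, is a quotient of $\St_n(k^*)$. By Fact \ref{fact:steinberg}, $Y$ is perfect and $Y\cap A^*$ is generated by symbols. Since $\tG=A^*\tG^{000}$ and $A^*$ is central, $\tG^{000}\supseteq[\tG,\tG]\supseteq Y$. On the other hand, $N_1Y$ is invariant and of bounded index. Hence $\tG^{000}=N_1Y$.

Let $C\subseteq K$ be the image of the set of all $\{a,b\}$ with $a,b\in(k^*)^\times$. It is compact and symmetric, and we have shown that it generates $D$. In particular, $D$ contains the image of $A$, which is dense in $K$ because $B=M$ is a model. By Proposition \ref{prop:quotient}, $\tG^{00}=\tG$, and (1) is equivalent to $D=K$. Write $C_m$ for the set of sums of at most $m$ elements of $C$.

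If $D=K$, then $K=C_m$ for some $m$, by the Baire theorem and compactness. This gives (2).

Assume (2). For a continuous character $\chi$ of $K$, let $R_\chi$ be the group of all $a\in(k^*)^\times$ such that $\chi(\{a,b\})=1$ for every $b$. The characters for which $R_\chi$ has finite index form a group $U$. Let $K_0\leq K$ be its annihilator. If $R_\chi$ has index $l$, then $\chi^l$ is trivial on $C$, hence on $K$. So $U$ is torsion, and $K/K_0$ is profinite. The finite continuous quotients of $K/K_0$ are among the groups $A/A'$ from (2). Therefore the image of $C_m$ in $K/K_0$ is dense. It is also closed, so $K=C_m+K_0$.

It remains to show that $K_0\subseteq C$. A non-trivial subgroup of the unit circle has an element at distance at least $1$ from the identity. So $a\notin R_\chi$ is equivalent to the type-definable condition $(\exists b)\ |\chi(\{a,b\})-1|\geq 1$. By Fact \ref{fact:neumann} and saturation, some $a$ lies outside $R_\chi$ for all $\chi\notin U$. For this $a$, the image of the homomorphism $b\mapsto\{a,b\}$ in $K$ is a closed subgroup contained in $C$. Its annihilator is contained in $U$, so it contains $K_0$.
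\end{proof}

In particular, when all relations are named, the two components of $\St_n(k)^*$ coincide exactly when the symbol length is bounded over all finite quotients of $K_2(k)$.

\begin{example}\label{ex:torsion}
Let $p$ be a prime, $k_0$ any field, and $k=k_0(t_0,t_1,\dots)$. Then $\SL_n(k)$ has a perfect central extension $\widetilde\Gamma$ by a group of exponent $p$ such that, with all relations named, $\tG=\widetilde\Gamma^*$ satisfies $\tG^{000}\neq\tG^{00}=\tG$. The quotient $\tG^{00}/\tG^{000}$ is abelian of exponent $p$.
\end{example}

\begin{proof}
Order $\bigoplus_{i<\omega}\Z$ lexicographically. Let $v$ be the valuation on $k$ which assigns to a non-zero polynomial the least exponent of its monomials. Let $\bar v\colon k^\times\to W=\bigoplus_{i<\omega}\F_p$ be its reduction modulo $p$, and put $A=\bigwedge^2W$. For $a\neq 0,1$, either one of $v(a)$ and $v(1-a)$ is zero, or they are equal. So $(a,b)\mapsto\bar v(a)\wedge\bar v(b)$ is a Steinberg symbol. Its values generate $A$, and we take the corresponding extension.

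For each $r$, the group $A$ maps onto the finite group $\bigwedge^2\F_p^{2r}$ of alternating $2r\times 2r$ matrices. Symbols map to matrices of rank at most $2$, so a matrix of rank $2r$ is not a sum of fewer than $r$ symbols. Now apply Propositions \ref{prop:SLn} and \ref{prop:quotient}.
\end{proof}

The following standard computation shows that real bounded cohomology does not detect this example.

\begin{remark}
$H^2_b(\SL_n(k);\R)=0$ for every infinite field $k$ and every $n\geq 3$.
\end{remark}

\begin{proof}
A bounded real 2-cocycle $c$ defines a central extension of $\SL_n(k)$, and so a real-valued Steinberg symbol. Each value of this symbol is $c(u,u')-c(u',u)$ for some diagonal matrices $u$ and $u'$. The symbol is thus bounded and bimultiplicative, hence zero. By Fact \ref{fact:steinberg}, $c=\delta f$ for some $f$. This $f$ is a quasimorphism, and it is bounded because $\SL_n(k)$ is perfect of finite commutator width.
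\end{proof}

The remark applies both to $k$ and to $k^*$, and the groups $\SL_n(k)$ and $\SL_n(k^*)$ have no proper subgroups of finite index. So the criterion of Theorem \ref{thm:finite} does not extend to 2-cocycles with infinite image. In Example \ref{ex:torsion}, the obstruction is an essential 2-cocycle with values in a compact group of exponent $p$, as provided by Corollary \ref{cor:abelian}.

\subsection{Changing the 2-cocycle}

We finish by showing that one cannot always take $f=0$ in Corollary \ref{cor:abelian}.

\begin{example}
Consider the semialgebraic central extension of $\SL_2(\R)$ by $\SO_2(\R)$ from \cite{CP}, given by the 2-cocycle $h$ described in \cite[Example 2.5]{GK}. It has $G^{000}=G$ and $\tG^{000}\ne\tG^{00}$, and $h$ vanishes on pairs of upper unitriangular matrices. Choose a $\emptyset$-definable map $f_0\colon\R\to\SO_2(\R)$ which is trivial on $(-\infty,0]$ and maps $(0,\infty)$ onto $\SO_2(\R)$. Let $f_1(g)$ be the value of $f_0$ at the upper right entry of $g$, and put $h_1=h+\delta f_1$.

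The 2-cocycle $h_1$ defines a definably isomorphic extension, so the two components still differ. However, $h_1$ takes every value, already on the pairs $(u,u^{-1})$ with $u$ upper unitriangular. Thus the whole of $K$ is $\bar h_1$-bounded, and $\bar h_1$ is inessential.
\end{example}

\end{document}
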